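\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\MA}{\mathcal A}
\newcommand{\MF}{\mathcal F}
\newcommand{\MN}{\mathcal N}
\newcommand{\MU}{\mathcal U}
\DeclareMathOperator{\Ass}{Ass}
\DeclareMathOperator{\astab}{astab}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Example}[Theorem]{Example}

\begin{document}

\title[The growth of the set of associated prime ideals]{The growth of the set of associated prime ideals of the powers of a polymatroidal ideal}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Associated prime ideals, polymatroidal ideals, persistence property, index of stability}

\begin{abstract}
Herzog, Rauf and Vladoiu proved that the sets $\Ass(I^k)$ form an ascending chain if $I$ is polymatroidal. It is shown that this chain ascends strictly until it becomes constant. In fact, if $s$ is the index of stability, then at least $\binom{s+1}{k+1}$ prime ideals appear for the first time in $\Ass(I^k)$, and this is sharp for all $s$ and $k$. The stable set is expressed in terms of $\Ass(I)$, all rules which deduce one associated prime ideal from others are determined, and the indices of stability of sums of prime ideals with a common variable are classified. On the other hand, for each fixed $k$ it is NP-hard to recognize the sets $\Ass(I^k)$.
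\end{abstract}
\maketitle

\section*{Introduction}

Let $I$ be a proper ideal of the polynomial ring $S=K[x_1,\ldots,x_n]$ over a field $K$, and write $\Ass(I)$ for $\Ass_S(S/I)$. By a theorem of Brodmann \cite{Br} the sequence of sets $\Ass(I^k)$ is eventually constant. Its final value is the \emph{stable set} $\Ass^\infty(I)$, and the exponent from which on it is constant is the \emph{index of stability} $\astab(I)$. Herzog, Rauf and Vladoiu \cite{HRV} proved that every polymatroidal ideal has the \emph{persistence property}
\[
\Ass(I)\subset\Ass(I^2)\subset\Ass(I^3)\subset\cdots,
\]
and they computed this chain for transversal polymatroidal ideals and for ideals of Veronese type. For an arbitrary polymatroidal ideal their theorem leads to the following questions.

(1) Can the chain pause before it reaches the stable set? How much must it grow in each step?

(2) Persistence deduces an associated prime ideal of one power from an associated prime ideal of another. Which other deductions of this kind are valid?

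(3) Which sets of prime ideals occur as $\Ass^\infty(I)$, and which as $\Ass(I^k)$?

Later work has mainly concerned the length of the chain. Herzog and Qureshi \cite{HQ} showed that polymatroidal ideals satisfy $I^{k+1}:I=I^k$, and bounded $\astab(I)$ in terms of the analytic spread. Their conjecture that $\astab(I)$ equals the index of depth stability was disproved by Karimi and Mafi \cite{KM}; see also \cite{MN}. For matroidal ideals, Koolani, Mafi and Soufivand \cite{KMS} bounded $\astab(I)$ by the degree of the generators. Herzog and Vladoiu \cite{HV} showed that the primary components of a polymatroidal ideal can be chosen to be powers of prime ideals. As far as we know, the published answers to (1) and (3) concern only special families such as those of \cite{HRV}. Notice that persistence alone does not exclude a pause: the edge ideal of a $5$-cycle satisfies $\Ass(I)=\Ass(I^2)\subsetneq\Ass(I^3)$, see \cite{CMS}.

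Section 1 contains our tools. We attach to each partition of a set of variables a number, its excess. The Dilworth truncation argument from the theory of submodular functions detects the associated prime ideals in terms of these numbers. What allows us to compare different prime ideals is that the excess does not increase when the partition is restricted to a subset.

In Section 2 we answer question (1). The main result, Theorem~\ref{main}, says that a polymatroidal ideal with $\astab(I)=s$ satisfies
\[
|\Ass(I^k)\setminus\Ass(I^{k-1})|\ \geq\ \binom{s+1}{k+1}\qquad\text{for } k=1,\ldots,s.
\]
For each $s$, one ideal attains all these bounds simultaneously. Thus the chain never pauses, and $\binom{s+1}{2}\leq|\Ass(I)|$. The ideals for which the last inequality is an equality are found in Proposition~\ref{equality}. On the way we show in Theorem~\ref{stable} that $\Ass^\infty(I)$ consists of the sums of associated prime ideals of $I$ which have a variable in common. It follows that the stable sets of polymatroidal ideals are exactly those found in \cite{HRV} for transversal ones.

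Section 3 answers question (2). Theorem~\ref{rules} gives a numerical criterion for the validity of an arbitrary deduction, also for products of several polymatroidal ideals. It turns out that it suffices to test products of ideals from the two families studied in \cite{HRV}. In Theorem~\ref{sums} we classify the exponents at which the sums of prime ideals with a common variable can enter the chain. The only restriction is a fractional covering inequality.

Theorem~\ref{sums} uses auxiliary variables and prescribes only some of the associated prime ideals. One would prefer a description of the complete sets $\Ass(I^k)$, comparable to that of the stable sets. In Section 4 we show that this is too much to ask. For every fixed $k$ the recognition problem is NP-hard, and no conditions on a bounded number of variables at a time characterize these sets.

\section{Generalities about polymatroidal ideals and partitions}

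For $\emptyset\neq F\subset[n]$ we set $P_F=(x_i\colon i\in F)$. For $u\in\ZZ^n$ and $A\subset[n]$ we set $u(A)=\sum_{i\in A}u(i)$, and $\varepsilon_1,\ldots,\varepsilon_n$ denote the unit vectors. A monomial ideal $I$ is \emph{polymatroidal} if the exponent vectors of its minimal generators form the set $B(I)$ of bases of a discrete polymatroid. It is convenient to count $S$ as polymatroidal. We put
\[
\tau(A)=\tau_I(A)=\min\{u(A)\colon x^u\in I\}.
\]
A function $\tau$ on $2^{[n]}$ is \emph{supermodular} if $\tau(A\cup A')+\tau(A\cap A')\geq\tau(A)+\tau(A')$ for all $A,A'$, and \emph{submodular} if $-\tau$ is supermodular. The following facts are known.
\begin{enumerate}
\item[(P1)] The map $I\mapsto\tau_I$ is a bijection from the polymatroidal ideals to the supermodular functions $\tau\colon2^{[n]}\to\ZZ_{\geq0}$ with $\tau(\emptyset)=0$. The set $B(I)$ consists of all $u\in\ZZ^n$ with $u([n])=\tau([n])$ and $u(A)\geq\tau(A)$ for all $A$. This is the usual description by the rank function $\rho(A)=\tau([n])-\tau([n]\setminus A)$, see \cite[Chapter 12]{HH}.
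\item[(P2)] Polymatroidal ideals have linear resolutions, and their products are polymatroidal \cite{CH}. Clearly $\tau_{IJ}=\tau_I+\tau_J$.
\item[(P3)] The ideal $I(P_F)\subset K[x_i\colon i\in F]$ obtained from $I$ by setting $x_j=1$ for $j\notin F$ is polymatroidal. Its associated prime ideals are the $P_G\in\Ass(I)$ with $G\subset F$, see \cite[Lemma 1.3, Corollary 2.2]{HRV}. Its function $\tau$ is the restriction of $\tau_I$.
\end{enumerate}

Let $\pi$ be a partition of a set $F\subset[n]$ into $|\pi|$ non-empty blocks. For $G\subset F$ let $\pi_G$ be the induced partition of $G$, so that $|\pi_G|$ is the number of blocks which meet $G$. We call the integer
\[
e_I(\pi)=\sum_{A\in\pi}\bigl(\tau_I(F)-\tau_I(F\setminus A)\bigr)-\tau_I(F)
\]
the \emph{excess} of $\pi$. For $\emptyset\neq C\subset[n]$ let $V_C$ be the squarefree Veronese ideal generated by the products of all but one of the variables $x_i$, $i\in C$.

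\begin{Lemma}\label{excess}
Let $I$ and $J$ be polymatroidal ideals and $\pi$ a partition of $F$.
\begin{enumerate}
\item[(a)] $e_{IJ}(\pi)=e_I(\pi)+e_J(\pi)$.
\item[(b)] $0\leq e_I(\pi_G)\leq e_I(\pi)$ for all $G\subset F$.
\item[(c)] $e_{P_T}(\pi)=|\pi_T|-1$ if $T\subset F$, and $e_{P_T}(\pi)=0$ otherwise.
\item[(d)] $e_{V_C}(\pi)=1$ if at least two blocks meet $C$, and $e_{V_C}(\pi)=0$ otherwise.
\end{enumerate}
\end{Lemma}

\begin{proof}
(a) follows from (P2).

(b) The empty partition has excess $0$, so it suffices to prove the second inequality for $G=F\setminus\{i\}$. Let $A_0$ be the block containing $i$. Then
\[
e_I(\pi)=\sum_{A\neq A_0}\bigl(\tau(F)-\tau(F\setminus A)\bigr)-\tau(F\setminus A_0),
\]
and the same formula with $G$ in place of $F$ gives $e_I(\pi_G)$. We have $F\setminus A_0=G\setminus A_0$. For $A\neq A_0$, supermodularity applied to $G$ and $F\setminus A$ yields $\tau(F)-\tau(F\setminus A)\geq\tau(G)-\tau(G\setminus A)$.

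(c) and (d) follow by substitution, since $\tau_{P_T}(A)$ is $1$ if $T\subset A$ and $0$ otherwise, and $\tau_{V_C}(A)=\max\{|A\cap C|-1,0\}$.
\end{proof}

The next statement is a translation of the theorem on Dilworth truncations, see \cite[Chapter 48]{Sch}, and we include the standard argument. Conca and Tsakiris \cite{CT} used Dilworth truncations to find the associated prime ideals of products of ideals of linear forms. The quotients $e_I(\pi)/(|\pi|-1)$ also occur in information theory \cite{Ch}.

\begin{Proposition}\label{criterion}
Let $I$ be polymatroidal and $|F|\geq2$. Then $P_F\in\Ass(I)$ if and only if $e_I(\pi)\geq|\pi|-1$ for all partitions $\pi$ of $F$.
\end{Proposition}

\begin{proof}
By (P3) we may assume that $F=[n]$. Let $d=\tau([n])$. Since $I$ has a linear resolution, the socle of $S/I$ lies in degree $d-1$. So $P_F\in\Ass(I)$ if and only if there is $u\in\ZZ^n$ with $u+\varepsilon_i\in B(I)$ for all $i$; such a vector is non-negative because $n\geq2$. By (P1) this means that $u([n])=d-1$ and $u(A)\geq\tau(A)$ for all $A\neq[n]$. Equivalently, $u([n])=d-1$ and
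\begin{equation}\label{upper}
u(A)\leq f(A):=d-1-\tau([n]\setminus A)\qquad\text{for all }A\neq\emptyset.
\end{equation}
Observe that $\sum_{A\in\pi}f(A)=e_I(\pi)+d-|\pi|$. If $u$ exists, this sum is at least $d-1$, and hence $e_I(\pi)\geq|\pi|-1$.

Conversely, choose $u\in\ZZ^n$ satisfying (\ref{upper}) with $u([n])$ maximal. Call a non-empty set $A$ tight if $u(A)=f(A)$. By maximality, every element lies in a tight set. Since $f$ is submodular, the union of two intersecting tight sets is tight. Thus the maximal tight sets form a partition $\pi$ of $[n]$, and $u([n])=\sum_{A\in\pi}f(A)\geq d-1$. As $f([n])=d-1$, equality holds.
\end{proof}

We define the \emph{index} $\iota(F)=\iota_I(F)$ of a non-empty set $F$ to be the least $k\geq1$ with $P_F\in\Ass(I^k)$, and $\infty$ if there is no such $k$. A set $\{i\}$ has index $1$ if $I\subset(x_i)$, and index $\infty$ otherwise. Since $e_{I^k}=ke_I$, one recovers the persistence property in the form $\Ass(I^k)=\{P_F\colon\iota(F)\leq k\}$. In particular, $\astab(I)$ is the largest finite index.

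Lemma~\ref{excess}(b) and Proposition~\ref{criterion} give the inequality on which the following sections rest:
\begin{equation}\label{key}
e_I(\pi)\geq|\pi_G|-1\quad\text{if $\pi$ is a partition of $F$, $G\subset F$ and $P_G\in\Ass(I)$.}
\end{equation}

\section{Polymatroidal ideals and strict persistence}

We first show that associated prime ideals with a common variable can be added.

\begin{Proposition}\label{union}
Let $I$ and $J$ be polymatroidal ideals.
\begin{enumerate}
\item[(a)] $\Ass(I)\subset\Ass(IJ)$.
\item[(b)] If $P_F\in\Ass(I)$, $P_G\in\Ass(J)$ and $F\cap G\neq\emptyset$, then $P_F+P_G\in\Ass(IJ)$.
\end{enumerate}
In particular, $\iota(F\cup G)\leq\iota(F)+\iota(G)$ whenever $F\cap G\neq\emptyset$.
\end{Proposition}

\begin{proof}
Both assertions are clear for principal prime ideals. For the others we use Proposition~\ref{criterion}. Then (a) follows from $e_{IJ}\geq e_I$. For (b), let $\pi$ be a partition of $F\cup G$. Each block meets $F$ or $G$, and some block meets both. By (\ref{key}),
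\[
|\pi|-1\leq(|\pi_F|-1)+(|\pi_G|-1)\leq e_I(\pi)+e_J(\pi)=e_{IJ}(\pi).\qedhere
\]
\end{proof}

All of the stable set arises in this way. For matroidal ideals this reflects the classical fact that any two elements of a connected matroid lie in a common cocircuit. We use Frank's discrete separation theorem \cite{Fr}: if $p\leq\rho$ are integer valued functions on $2^{[n]}$ which vanish on $\emptyset$, with $p$ supermodular and $\rho$ submodular, then there is $v\in\ZZ^n$ with $p(A)\leq v(A)\leq\rho(A)$ for all $A$.

\begin{Theorem}\label{stable}
Let $I$ be a polymatroidal ideal and $i\in F\subset[n]$. Then $P_F\in\Ass^\infty(I)$ if and only if $F$ is the union of the sets $G$ with $i\in G\subset F$ and $P_G\in\Ass(I)$.
\end{Theorem}

\begin{proof}
The condition is sufficient by Proposition~\ref{union}. For the converse we may assume that $F=[n]$ and $n\geq2$. Given $j\neq i$, we have to find an associated prime ideal of $I$ which contains $x_i$ and $x_j$.

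Let $d=\tau([n])$ and $\rho(A)=d-\tau([n]\setminus A)$. For $\emptyset\neq A\neq[n]$, the number $\rho(A)-\tau(A)$ is the excess of the partition $\{A,[n]\setminus A\}$. It is positive, by Proposition~\ref{criterion} applied to a power of $I$. Hence the supermodular function $p(A)=\tau(A)+(\varepsilon_i-\varepsilon_j)(A)$ satisfies $p\leq\rho$, with equality on $\emptyset$ and $[n]$. Let $v$ be given by Frank's theorem. Then $v([n])=d$. By (P1), the inequalities $v\leq\rho$ give $v\in B(I)$, and the inequalities $v\geq p$ give $v-\varepsilon_i+\varepsilon_j\in B(I)$.

Thus $w=x^v/x_i$ is a monomial of degree $d-1$, and $I:w$ is a proper ideal containing $x_i$ and $x_j$. Each of its minimal prime ideals is associated to $I$.
\end{proof}

\begin{Corollary}\label{stablesets}
Let $\MF$ be a family of non-empty subsets of $[n]$. Then $\{P_F\colon F\in\MF\}$ is the stable set of a polymatroidal ideal if and only if $F\cup G\in\MF$ for all $F,G\in\MF$ with $F\cap G\neq\emptyset$. For each polymatroidal ideal $I$, the set $\Ass^\infty(I)$ is the smallest set of this kind which contains $\Ass(I)$.
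\end{Corollary}

\begin{proof}
The condition is necessary by Proposition~\ref{union}. By \cite[Corollaries 3.6 and 3.9]{HRV}, such a family is realized by the transversal ideal $\prod_{F\in\MF}P_F$. The last assertion follows from Theorem~\ref{stable}.
\end{proof}

We now count the sets of a given index. The following proof uses Lubell's method of counting maximal chains \cite{Lu}.

\begin{Lemma}\label{through}
Let $I$ be polymatroidal, $\iota(F)=s<\infty$, $i\in F$ and $1\leq k\leq s$. Then at least $\binom sk$ subsets of $F$ contain $i$ and have index $k$.
\end{Lemma}

\begin{proof}
By Theorem~\ref{stable} we can write
\begin{equation}\label{cover}
F=G_1\cup\cdots\cup G_m\quad\text{with $i\in G_j$ and $\iota(G_j)=1$ for all $j$,}
\end{equation}
where no $G_j$ can be omitted. Then the sets $G_T=\bigcup_{j\in T}G_j$, $T\subset[m]$, are pairwise distinct. Put $a(T)=\iota(G_T)$ for $T\neq\emptyset$, and $a(\emptyset)=0$. We have $a([m])=s$, and $a(T\cup\{j\})\leq a(T)+1$ by Proposition~\ref{union}. It follows that each of the $m!$ maximal chains of subsets of $[m]$ contains a set $T$ with $a(T)=k$.

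For such a set $T$, the same inequality gives $|T|\geq k$ and $m-|T|\geq s-k$. Therefore $\binom m{|T|}\geq\binom sk$, and $T$ lies on $m!/\binom m{|T|}\leq m!/\binom sk$ maximal chains. So there are at least $\binom sk$ such sets $T$.
\end{proof}

\begin{Theorem}\label{main}
Let $I\neq S$ be a polymatroidal ideal with $\astab(I)=s$. Then
\[
|\Ass(I^k)\setminus\Ass(I^{k-1})|\geq\binom{s+1}{k+1}\qquad\text{for }k=1,\ldots,s.
\]
More precisely, every set $F$ of finite index $t$ has at least $\binom{t+1}{k+1}$ subsets of index $k$, for each $k\geq1$.
\end{Theorem}

\begin{proof}
Since some set has index $s$, it suffices to prove the second statement. We use induction on $|F|$, and may assume that $k\leq t$. If $t=1$, the set $F$ itself suffices. This covers the case $|F|=1$.

Let $t\geq2$ and choose an irredundant cover as in (\ref{cover}). Then $m\geq t$, and $F'=G_1\cup\cdots\cup G_{m-1}$ is a non-empty proper subset of $F$. By Proposition~\ref{union} its index is finite and at least $t-1$. By induction, $F'$ has at least $\binom t{k+1}$ subsets of index $k$. Lemma~\ref{through}, applied to an element of $F\setminus F'$, provides $\binom tk$ further subsets of $F$ of index $k$. Altogether we have found $\binom t{k+1}+\binom tk=\binom{t+1}{k+1}$ of them.
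\end{proof}

\begin{Example}\label{sharp}
Let $I=V_C$ with $|C|=s+1\geq2$. By Lemma~\ref{excess}(d) and Proposition~\ref{criterion}, the sets of finite index are the $G\subset C$ with $|G|\geq2$, and $\iota(G)=|G|-1$; compare \cite[Corollary 4.6]{HRV}. Thus $\astab(I)=s$, and equality holds in Theorem~\ref{main} for all $k$.
\end{Example}

\begin{Corollary}\label{strict}
Let $I\neq S$ be a polymatroidal ideal and $s=\astab(I)$. If $\Ass(I^k)=\Ass(I^{k+1})$, then $\Ass(I^k)=\Ass^\infty(I)$. Moreover,
\[
\binom{s+1}2\leq|\Ass(I)|\qquad\text{and}\qquad2^{s+1}-s-2\leq|\Ass^\infty(I)|.
\]
\end{Corollary}

For $s\geq2$, the only extremal ideals for the first inequality are obtained from Example~\ref{sharp} by replacing the variables by prime ideals.

\begin{Proposition}\label{equality}
Let $I$ be polymatroidal with $s=\astab(I)\geq2$ and $|\Ass(I)|=\binom{s+1}2$. Then $I=\bigcap_{j<l}P_{B_j\cup B_l}$ for some pairwise disjoint non-empty sets $B_0,\ldots,B_s$.
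\end{Proposition}

\begin{proof}
Let $\MA=\{G\colon P_G\in\Ass(I)\}$. By \cite{HV} we have $I=\bigcap_{G\in\MA}P_G^{\tau(G)}$. Choose $F$ of index $s$. By Theorem~\ref{main} it contains all members of $\MA$, and by Lemma~\ref{through} each of its elements lies in at least $s$ of them. We proceed by induction on $s$.

Let $s=2$, and let $G_1,G_2,G_3$ be the members of $\MA$, with $\tau$-values $a\geq b\geq c\geq1$. The sets $F\setminus G_j$ are non-empty and pairwise disjoint. Hence $G_1\cap G_2$ contains no member of $\MA$, so that $\tau(G_1\cap G_2)=0$ and $\tau(F)\geq a+b$. An element $i$ of all three $G_j$ would give $x_i^a\in I$, which is impossible. So the sets $F\setminus G_j$ partition $F$. Let $y_j$ be a variable in $P_{F\setminus G_j}$. If $a>b$, then $y_2^by_3^{a-1}\in I$, and if $a=b\geq2$, then $y_1y_2^{b-1}y_3^{a-1}\in I$. Both monomials have degree $a+b-1$. Therefore $a=b=c=1$, as required.

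Let $s\geq3$. Choose an irredundant cover as in (\ref{cover}), so that $m\geq s$, and put $F_t=\bigcup_{j\neq t}G_j$. This set has finite index at least $s-1$. It misses an element of $F$, and hence contains at most $\binom s2$ members of $\MA$. By Theorem~\ref{main}, the ideal $I(P_{F_t})$ satisfies our hypothesis with $s-1$ in place of $s$. By induction, exactly $s-1$ members of $\MA$ inside $F_t$ contain $i$, and so $m=s$. It also follows that the sets $G_j$ and their symmetric differences $G_j\triangle G_l$ belong to $\MA$ and have $\tau$-value $1$.

It remains to show that all intersections $G_j\cap G_l$, $j\neq l$, are equal to one set $B_0$, for then we may take $B_j=G_j\setminus B_0$. If $s\geq4$, this holds because any three of the $G_j$ lie in a common $F_t$. If $s=3$, there is a partition $\pi$ of $F$ with $|\pi|\geq2e_I(\pi)+2$, and (\ref{key}) gives
\[
3|\pi|\leq\sum_{G\in\MA}|\pi_G|\leq6(e_I(\pi)+1)\leq3|\pi|.
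\]
So no element lies in four members of $\MA$. But an element of, say, $(G_1\cap G_2)\setminus G_3$ would lie in $G_1$, $G_2$, $G_1\triangle G_3$ and $G_2\triangle G_3$.
\end{proof}

\section{Implications among associated prime ideals}

Persistence and Proposition~\ref{union} are rules which deduce an associated prime ideal from given ones. We now determine all such rules, leaving aside the trivial case in which the conclusion concerns a principal prime ideal. For ideals $I_1,\ldots,I_m$ and $\mathbf k\in\ZZ_{\geq0}^m$ we write $I^{\mathbf k}=I_1^{\mathbf k(1)}\cdots I_m^{\mathbf k(m)}$. Recall that a \emph{transversal} ideal is a product of monomial prime ideals.

\begin{Theorem}\label{rules}
Let $F,F_1,\ldots,F_r$ be non-empty subsets of $[n]$ with $|F|\geq2$, and let $\mathbf k,\mathbf k_1,\ldots,\mathbf k_r\in\ZZ_{\geq0}^m$ be non-zero. The following conditions are equivalent:
\begin{enumerate}
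\item[(a)] whenever $I_1,\ldots,I_m\subset S$ are polymatroidal and $P_{F_j}\in\Ass(I^{\mathbf k_j})$ for all $j$, then $P_F\in\Ass(I^{\mathbf k})$;
\item[(b)] the implication in {\em(a)} holds whenever each $I_t$ is the product of a power of $V_F$ and a transversal ideal;
\item[(c)] if $\pi$ is a partition of $F$, and $\mathbf c\in\ZZ_{\geq0}^m$ satisfies $\mathbf c\cdot\mathbf k_j\geq|\pi_{F_j}|-1$ for all $j$ with $F_j\subset F$, then $\mathbf c\cdot\mathbf k\geq|\pi|-1$.
\end{enumerate}
\end{Theorem}

\begin{proof}
(a)$\Rightarrow$(b) is trivial.

(c)$\Rightarrow$(a): Given $\pi$, put $\mathbf c(t)=e_{I_t}(\pi)$. By (\ref{key}) this vector satisfies the hypothesis of (c). Hence $e_{I^{\mathbf k}}(\pi)=\mathbf c\cdot\mathbf k\geq|\pi|-1$, and Proposition~\ref{criterion} applies.

(b)$\Rightarrow$(c): Suppose that $\pi$ and $\mathbf c$ violate (c). Then $|\pi|\geq2$. Let $L$ be the product of the ideals $P_T$, where $T$ runs through the one-element subsets of $[n]$, the two-element subsets of the blocks of $\pi$, and the sets $F_j\not\subset F$. Put $I_t=V_F^{\mathbf c(t)}L$. By Lemma~\ref{excess} we have $e_L(\pi)=0$ and $e_{I^{\mathbf k}}(\pi)=\mathbf c\cdot\mathbf k<|\pi|-1$. So $P_F\notin\Ass(I^{\mathbf k})$.

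We claim that $P_{F_j}\in\Ass(I^{\mathbf k_j})$ for all $j$, which contradicts (b). If $|F_j|=1$ or $F_j\not\subset F$, this follows from Proposition~\ref{union}(a). Otherwise let $\sigma$ be a partition of $F_j$ with at least two blocks. In each $B\in\pi_{F_j}$ it separates at least $|\sigma_B|-1$ pairs, and so $e_L(\sigma)\geq|\sigma|-|\pi_{F_j}|$. Therefore
\[
e_{I^{\mathbf k_j}}(\sigma)\geq\mathbf c\cdot\mathbf k_j+|\sigma|-|\pi_{F_j}|\geq|\sigma|-1.\qedhere
\]
\end{proof}

\begin{Example}
For the powers of one ideal, condition (c) says that
\[
|\pi|-1\leq k\cdot\max_{F_j\subset F}\left\lceil\frac{|\pi_{F_j}|-1}{k_j}\right\rceil\quad\text{for all partitions $\pi$ of $F$,}
\]
where an empty maximum is $0$. For instance, if $2\leq h\leq|F|$ and $P_G\in\Ass(I)$ for all $h$-element subsets $G$ of $F$, then $\iota(F)\leq\lceil(|F|-1)/(h-1)\rceil$, and this bound is best possible.
\end{Example}

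For prime ideals with a common variable the rules take a simple form, and every pattern which obeys them occurs. A \emph{fractional cover} of a finite set $T$ is a family of real numbers $\lambda_U\geq0$, indexed by the non-empty subsets $U\subset T$, such that $\sum_{U\ni j}\lambda_U\geq1$ for all $j\in T$. We agree that $0\cdot\infty=0$.

\begin{Theorem}\label{sums}
Let $a$ be a function from the non-empty subsets of $[r]$ to $\{1,2,\ldots\}\cup\{\infty\}$. The following conditions are equivalent:
\begin{enumerate}
\item[(a)] for some $n$ there exist a polymatroidal ideal $I\subset S$ and sets $E_1,\ldots,E_r\subset[n]$ with a common element such that $\iota_I(\bigcup_{j\in T}E_j)=a(T)$ for all $T$;
\item[(b)] $a(T)\leq\lceil\sum_U\lambda_Ua(U)\rceil$ for all $T$ and all fractional covers $\lambda$ of $T$.
\end{enumerate}
\end{Theorem}

\begin{proof}
We write $E_T=\bigcup_{j\in T}E_j$.

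(a)$\Rightarrow$(b): Let $w$ be a common element. We may assume that the sum in (b) is finite. If $E_T=\{w\}$, then $a(T)=1$ and we are done. Otherwise let $\pi$ be a partition of $E_T$. The number of blocks which meet $E_U$ and do not contain $w$ is $|\pi_{E_U}|-1$. Each block meets some $E_j$ with $j\in T$, and then it meets $E_U$ for all $U\ni j$. Hence, by (\ref{key}) applied to the ideals $I^{a(U)}$,
\[
|\pi|-1\leq\sum_U\lambda_U(|\pi_{E_U}|-1)\leq e_I(\pi)\sum_U\lambda_Ua(U).
\]
Now (b) follows from Proposition~\ref{criterion}.

(b)$\Rightarrow$(a): The family $\MU=\{T\colon a(T)<\infty\}$ is closed under unions. For $T\in\MU$, the minimum of $\sum_U\lambda_Ua(U)$ over the fractional covers of $T$ supported on $\MU$ exceeds $a(T)-1$. We apply linear programming duality, as is usual for fractionally subadditive functions \cite{Fe}, and clear denominators. This gives an integer $q_T\geq1$ and a vector $c_T\in\ZZ_{\geq0}^T$ with
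\begin{equation}\label{dual}
c_T(U)\leq q_T\,a(U)\quad\text{for }\emptyset\neq U\subset T,\qquad c_T(T)>q_T(a(T)-1).
\end{equation}
Let the ground set be the disjoint union of $\{w,d_1,\ldots,d_r\}$ and of sets $C_{T,j}$ of cardinality $c_T(j)$, for $T\in\MU$ and $j\in T$. With $T$ ranging over $\MU$, put
\[
C_T=\bigcup_{j\in T}C_{T,j},\qquad E_j=\{w,d_j\}\cup\bigcup_{T\ni j}C_{T,j},\qquad D_U=E_U\setminus\bigcup_{T\supset U}C_T,
\]
and
\[
I=x_w\prod_{T\in\MU}P_{D_T}\,V_{C_T\cup\{w\}}^{q_T}.
\]
Because of the elements $d_j$, we have $D_T\subset E_U$ if and only if $T\subset U$. We compute $\iota(E_U)$ by Lemma~\ref{excess} and Proposition~\ref{criterion}.

Let $U\notin\MU$. Some $j\in U$ lies in no member of $\MU$ contained in $U$. Then the partition $\{\{d_j\},E_U\setminus\{d_j\}\}$ has excess $0$, and $\iota(E_U)=\infty$.

Let $U\in\MU$, and let $\pi$ be a partition of $E_U$. Each of the $|\pi|-1$ blocks not containing $w$ meets $D_U$ or some $C_T$ with $T\supset U$. The number of these blocks which meet $D_U$ is $e_{P_{D_U}}(\pi)$. If some of them meet $C_T$, then at most $|C_T\cap E_U|=c_T(U)\leq q_Ta(U)$ do, and the factor $V_{C_T\cup\{w\}}^{q_T}$ contributes $q_T$ to the excess. Hence $|\pi|-1\leq a(U)e_I(\pi)$, and $\iota(E_U)\leq a(U)$.

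Finally, consider the partition of $E_U$ into $E_U\setminus C_U$ and the one-element subsets of $C_U$. The first block contains $D_T$ for all $T\subset U$, and it is the only block which meets $C_T\cup\{w\}$ for $T\neq U$. So this partition has excess $q_U$. Since it has $c_U(U)+1$ blocks, (\ref{dual}) gives $\iota(E_U)>a(U)-1$.
\end{proof}

\begin{Example}
Let $P,P',P''$ be monomial prime ideals with a common variable. If their three pairwise sums are associated to $I^{2k}$, then $P+P'+P''$ is associated to $I^{3k}$. Proposition~\ref{union} alone would give $I^{4k}$, and the function $a(T)=k|T|$ shows that $3k$ is optimal. The common variable is needed for (b): for $I=V_{[4]}$ the sets $\{1,2\}$ and $\{3,4\}$ have index $1$, while their union has index $3$.
\end{Example}

\section{Ideals with a prescribed set of associated prime ideals}

By Corollary~\ref{stablesets} it is easy to decide whether a list of prime ideals is the stable set of a polymatroidal ideal. We show that the situation is different for each single power. Throughout this section $k\geq1$ is fixed.

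Let $I$ be polymatroidal. We denote by $\Gamma_I$ the graph on $[n]$ whose edges are the pairs $\{i,j\}$ for which
\[
e_{ij}:=e_I(\{\{i\},\{j\}\})=\tau(\{i,j\})-\tau(\{i\})-\tau(\{j\})
\]
equals $1$. We call a set $F$ with $|F|\geq3$ \emph{critical} if $P_F\notin\Ass(I^k)$, but $P_G\in\Ass(I^k)$ for all $G\subsetneq F$ with $|G|\geq2$.

\begin{Lemma}\label{critical}
Let $F$ be critical.
\begin{enumerate}
\item[(a)] If $|F|=k+2$, then all pairs in $F$ are edges of $\Gamma_I$.
\item[(b)] If $|F|=2k+2$, then there is $X\subset F$ with $|X|\leq k$ such that a pair in $F$ is an edge of $\Gamma_I$ if and only if it meets $X$.
\end{enumerate}
\end{Lemma}

\begin{proof}
We have $e_{ij}\geq1$ for all pairs in $F$, and there is a partition $\pi$ of $F$ with $ke_I(\pi)<|\pi|-1$. If $G$ consists of one element of each block, then $|G|\geq2$, and $P_G\notin\Ass(I^k)$ by (\ref{key}). So $G=F$. Thus all blocks have one element, and $e_I(\pi)\leq(|F|-2)/k$. Now (a) follows from Lemma~\ref{excess}(b).

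In case (b) we define, for $A\subset F$,
\[
g(A)=\sum_{i\in A}\bigl(\tau(F)-\tau(F\setminus\{i\})\bigr)-\tau(A).
\]
This function is submodular and non-decreasing, with $g(\emptyset)=0$ and $g(F)=e_I(\pi)\leq2$. Moreover,
\[
1\leq e_{ij}=g(\{i\})+g(\{j\})-g(\{i,j\})\leq g(\{i\}).
\]
Let $X=\{i\in F\colon g(\{i\})=1\}$. Then $e_{ij}=1$ if $\{i,j\}$ meets $X$, and $e_{ij}=2$ otherwise. For $i,j\in X$ we get $g(\{i,j\})=1$, so that $g(X)\leq1$ by submodularity.

Suppose that $|X|>k$. Choose $G\subset F$ with $|G|=k+2$ and $j\in G$ such that $G\setminus\{j\}\subset X$. Then
\[
e_I(\pi_G)=g(G)-\sum_{i\in G}\bigl(g(G)-g(G\setminus\{i\})\bigr)\leq g(G\setminus\{j\})\leq1.
\]
Hence $P_G\notin\Ass(I^k)$, although $G\neq F$. This is a contradiction.
\end{proof}

\begin{Theorem}\label{hard}
For every fixed $k\geq1$ it is NP-hard to decide whether a given list of monomial prime ideals equals $\Ass(I^k)$ for some polymatroidal ideal $I$. This remains true if the heights of the prime ideals are bounded by a suitable constant depending only on $k$.
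\end{Theorem}

\begin{proof}
We reduce from 3-SAT. Let $\Phi$ be a conjunction of clauses with three literals each, repetitions being allowed. For each clause we introduce three new Boolean variables $\alpha,\beta,\gamma$. We take as vertices two symbols $o,o'$ and the literals $v,\bar v$ of all old and new variables. For each variable $v$ we \emph{mark} the pair $\{v,\bar v\}$ and form the \emph{quadruple} $\{o,o',v,\bar v\}$. For each clause $\ell_1\vee\ell_2\vee\ell_3$ we form the quadruples
\begin{equation}\label{clause}
\{o,\alpha,\beta,\gamma\},\quad\{o,o',\bar\alpha,\bar\ell_1\},\quad\{o,o',\bar\beta,\bar\ell_2\},\quad\{o,o',\gamma,\bar\ell_3\}.
\end{equation}
To each quadruple $Q$ we adjoin $k-1$ disjoint pairs of new vertices, which we also mark. This gives a set $\hat Q$ with $2k+2$ elements. Then we adjoin $k$ new vertices to each marked pair $M$, and obtain a set $\hat M$ with $k+2$ elements. Let $[n]$ be the set of all vertices, and $\MN$ the family of all $\hat Q$ and $\hat M$. No member of $\MN$ contains another. Put
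\[
m=2k+2,\qquad c=3^{m+1},\qquad\MA_\Phi=\{F\subset[n]\colon2\leq|F|\leq kcm+1,\ F\notin\MN\}.
\]
Since $k$ is fixed, $\MA_\Phi$ can be listed in polynomial time. We claim that $\Phi$ is satisfiable if and only if $\Ass(I^k)=\{P_F\colon F\in\MA_\Phi\}$ for some polymatroidal ideal $I$.

Suppose that $I$ exists. All members of $\MN$ are critical, so the marked pairs are edges of $\Gamma_I$ by Lemma~\ref{critical}(a). The set $X\subset\hat Q$ of Lemma~\ref{critical}(b) therefore meets each of the $k-1$ adjoined pairs, and so it contains at most one vertex of $Q$. Thus $\Gamma_I$ induces on each quadruple either no edge or a star with three edges. Call a vertex $z\neq o$ true if $\{o,z\}$ is an edge, and false otherwise. The quadruple $\{o,o',v,\bar v\}$ shows that $o'$ is false and that exactly one of $v,\bar v$ is true. Moreover, among the three vertices other than $o$ of any quadruple, the number of true ones is never $2$. If $\ell_1,\ell_2,\ell_3$ were all false, the last three quadruples in (\ref{clause}) would force $\alpha,\beta$ to be true and $\gamma$ to be false, which the first one forbids. So $\Phi$ is satisfiable.

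Conversely, take a satisfying assignment. For each clause let $\alpha,\beta,\gamma$ all be true if $\ell_3$ is true. Otherwise let only $\beta$ be true if $\ell_1$ is true, and only $\alpha$ in the remaining case. Declare $o$ and $o'$ to be false. Then no quadruple has exactly two true vertices. Let $X_Q\subset\hat Q$ consist of one vertex from each adjoined pair and, if there is one, the vertex of $Q$ whose truth value differs from that of the other three. Then $|X_Q|\leq k$.

We call the subsets of members of $\MN$ \emph{faces}. On the subsets of $\hat M$ let $\tau$ be the function of the ideal $V_{\hat M}$, and on the subsets of $\hat Q$ that of $V_{\hat Q}V_{\hat Q\setminus X_Q}$. These definitions are compatible. Indeed, all of them vanish on sets with at most one element. Two different sets $\hat Q$ meet only inside their quadruples, and for $A\subset Q$ with $|A|\geq2$ the value is $2|A|-3$ if both truth values occur in $A$, and $2|A|-2$ otherwise. Finally, $\hat M$ meets the other members of $\MN$ only inside $M$, and each definition which applies gives $\tau(M)=1$. For a non-face $A$ we set
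\[
\tau(A)=3^{|A|}\quad\text{if }|A|\leq m+1,\qquad\tau(A)=c(|A|-m)\quad\text{if }|A|\geq m+1.
\]
Note that $0\leq\tau(A)\leq3^{|A|}$ whenever $|A|\leq m+1$. For supermodularity it suffices to check that
\[
\tau(A)+\tau(A\setminus\{i,j\})\geq\tau(A\setminus\{i\})+\tau(A\setminus\{j\})
\]
for distinct $i,j\in A$. This is clear if $A$ is a face. For a non-face with $|A|\leq m+1$ it follows from $3^{|A|}\geq2\cdot3^{|A|-1}$. For $|A|=m+2$ the right-hand side equals $\tau(A)$, and for larger $A$ equality holds. By (P1), $\tau=\tau_I$ for a polymatroidal ideal $I$.

It remains to compute $\Ass(I^k)$. All one-element sets are faces, so no principal prime ideal is associated. Let $|F|\geq2$, and let $\pi$ denote a partition of $F$ with $p\geq2$ blocks.

If $F\subset\hat M$, then $\iota(F)=|F|-1$, which is at most $k$ exactly when $F\neq\hat M$.

If $F\subset\hat Q$, then either at least two blocks meet $F\setminus X_Q$ and $e_I(\pi)=2$, or else $e_I(\pi)=1$ and $p\leq|X_Q|+1\leq k+1$. So $ke_I(\pi)\geq p-1$ fails exactly when $p=2k+2$. Hence $\iota(F)\leq k$ exactly when $F\neq\hat Q$.

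If $F$ is a non-face with $|F|\leq m+1$, then $e_I(\pi)\geq(p-1)3^{|F|}-p\,3^{|F|-1}\geq p-1$. Hence $P_F\in\Ass(I)$.

Finally let $|F|\geq m+2$. If $p\leq m+1$, some subset of $F$ with $m+1$ elements meets all blocks, and $e_I(\pi)\geq p-1$ by the previous case and (\ref{key}). If $p\geq m+2$, the complement in $F$ of each block has at least $m+1$ elements, so that $e_I(\pi)=c|F|-c(|F|-m)=cm$. Hence $\iota(F)\leq k$ exactly when $|F|\leq kcm+1$. This proves the claim.
\end{proof}

Call a family $\MA$ of non-empty sets \emph{$k$-realizable} if $\{P_F\colon F\in\MA\}=\Ass(I^k)$ for some polymatroidal ideal $I$. By (P3), all restrictions $\MA\cap2^W$ of such a family are $k$-realizable. The construction above has the following consequence, which does not depend on any hypothesis from complexity theory.

\begin{Corollary}
For all $k,N\geq1$ there is a family $\MA$ which is not $k$-realizable, although $\MA\cap2^W$ is $k$-realizable for every set $W$ with $|W|\leq N$.
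\end{Corollary}

\begin{proof}
Let $\Phi$ consist of the $N+1$ clauses $v_1$, $\bar v_1\vee v_2,\ldots,\bar v_{N-1}\vee v_N$, $\bar v_N$, with literals repeated to make three. It is unsatisfiable, so $\MA=\MA_\Phi$ is not $k$-realizable. Each clause gives rise to its own vertices: the literals of its variables $\alpha,\beta,\gamma$, and all vertices adjoined on account of the quadruples and marked pairs containing these literals. These $N+1$ sets of vertices are pairwise disjoint, so $W$ misses one of them. Delete the corresponding clause and keep all the variables $v_j$. The resulting formula $\Phi'$ is satisfiable, and $\MA\cap2^W=\MA_{\Phi'}\cap2^W$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Br} M. Brodmann, Asymptotic stability of $\Ass(M/I^nM)$, Proc. Amer. Math. Soc. 74 (1979), 16--18.

\bibitem{Ch} C. Chan, A. Al-Bashabsheh, J. B. Ebrahimi, T. Kaced, T. Liu, Multivariate mutual information inspired by secret-key agreement, Proc. IEEE 103 (2015), 1883--1913.

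\bibitem{CMS} J. Chen, S. Morey, A. Sung, The stable set of associated primes of the ideal of a graph, Rocky Mountain J. Math. 32 (2002), 71--89.

\bibitem{CH} A. Conca, J. Herzog, Castelnuovo--Mumford regularity of products of ideals, Collect. Math. 54 (2003), 137--152.

\bibitem{CT} A. Conca, M. C. Tsakiris, Resolution of ideals associated to subspace arrangements, Algebra Number Theory 16 (2022), 1121--1140.

\bibitem{Fe} U. Feige, On maximizing welfare when utility functions are subadditive, SIAM J. Comput. 39 (2009), 122--142.

\bibitem{Fr} A. Frank, An algorithm for submodular functions on graphs, Ann. Discrete Math. 16 (1982), 97--120.

\bibitem{HH} J. Herzog, T. Hibi, Monomial Ideals, Graduate Texts in Mathematics 260, Springer, 2011.

\bibitem{HQ} J. Herzog, A. A. Qureshi, Persistence and stability properties of powers of ideals, J. Pure Appl. Algebra 219 (2015), 530--542.

\bibitem{HRV} J. Herzog, A. Rauf, M. Vladoiu, The stable set of associated prime ideals of a polymatroidal ideal, J. Algebraic Combin. 37 (2013), 289--312. Statements are numbered as in arXiv:1109.5834.

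\bibitem{HV} J. Herzog, M. Vladoiu, Monomial ideals with primary components given by powers of monomial prime ideals, arXiv:1310.3409.

\bibitem{KM} S. Karimi, A. Mafi, On stability properties of powers of polymatroidal ideals, arXiv:1803.00730.

\bibitem{KMS} M. Koolani, A. Mafi, P. Soufivand, An upper bound on stability of powers of matroidal ideals, arXiv:2308.14019.

\bibitem{Lu} D. Lubell, A short proof of Sperner's lemma, J. Combin. Theory 1 (1966), 299.

\bibitem{MN} A. Mafi, D. Naderi, A note on stability properties of powers of polymatroidal ideals, arXiv:2112.05918.

\bibitem{Sch} A. Schrijver, Combinatorial Optimization: Polyhedra and Efficiency, Springer, 2003.

\end{thebibliography}
\end{document}
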